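\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{shuffle}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[defn]{Remark}

\def\cA{\mathcal{A}}\def\cH{\mathcal{H}}\def\cI{\mathcal{I}}\def\cJ{\mathcal{J}}
\def\bA{\mathbb{A}}\def\bN{\mathbb{N}}\def\bR{\mathbb{R}}\def\bX{\mathbb{X}}
\def\1{\mathbf{1}}\def\X{\mathbf{X}}
\def\id{\mathrm{id}}\def\Tay{\mathsf{T}}
\def\qsT{\hat{T}(\bA)}
\def\qs{\mathbin{\widehat{\shuffle}}}
\def\lla{\langle\!\langle}\def\rra{\rangle\!\rangle}

\title{Quasi-shuffle translations and\\ rough change of variable formula}
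\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellingeri showed that a quasi-geometric bracket extension of any H\"older exponent $\gamma\in(0,1)$ induces a simple bracket extension in the sense of Kelly, and satisfies a change of variable formula. We give a short proof of both statements. The recursion defining the quasi-shuffle product says that a certain map, which acts only on the last letter of a word, is multiplicative. On polynomials in the letters of weight one, this map is a translation. Translating a monomial gives the bracket relations, and translating a Taylor polynomial gives the change of variable formula. We need neither Hoffman's exponential, nor an enumeration of quasi-shuffles, nor Kelly's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

The iterated integrals of a smooth path multiply according to the shuffle product \cite{Chen54,Ree58}. For It\^o integrals, integration by parts acquires a third term,
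\begin{equation}\label{eq:ito}
d(YZ)=dY\,Z+Y\,dZ+dY\,dZ\,,
\end{equation}
and the shuffle gives way to a quasi-shuffle product \cite{Gaines,Hoffman}. A familiar formal computation leads from \eqref{eq:ito} to It\^o's formula. The rule says that $Y\mapsto Y+dY$ is multiplicative, so $dP(Y)=P(Y+dY)-P(Y)$ for every polynomial $P$, and one expands the right-hand side. In a quasi-shuffle algebra this computation is rigorous at every order, and it is the basis of the present note.

The analytic setting is that of rough paths \cite{Lyons}. Branched rough paths \cite{Gub10} obey no integration by parts rule. Kelly \cite[Chap.~5]{Kelly} obtained a change of variable formula for them by adjoining further components, subject to relations which define a \emph{simple bracket extension}. \emph{Quasi-geometric} rough paths, proposed by Kelly and developed by Bellingeri \cite{Bel}, obey the quasi-shuffle rule instead. When their letters are the multi-indices $k\in\bN^d$ with $1\leq|k|\leq N=\lfloor1/\gamma\rfloor$, they are called \emph{quasi-geometric bracket extensions}. We reprove the two parts of the main result of \cite{Bel}, for all $\gamma\in(0,1)$ and $d\geq1$:
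\begin{itemize}
\item Every quasi-geometric bracket extension $\bX$ induces a simple bracket extension. This is \cite[Thm.~4.16]{Bel} and Theorem~\ref{thm:bracket} below.
\item If $\bX$ lies over $x\colon[0,T]\to\bR^d$ and $\varphi$ is of class $C^{N+1}$, then $\varphi(x_t)-\varphi(x_s)$ is the sum of the rough integrals of $\partial^k\varphi/k!$ against $\bX^k$. This is \cite[Thm.~4.20]{Bel} and Theorem~\ref{thm:change} below. Its branched form is Corollary~\ref{cor:branched}.
\end{itemize}

In \cite{Bel} these statements rest on two separate combinatorial arguments. The first is an induction on the length of a bracket polynomial, in which several families of terms cancel. The second expands the integrands in the basis of words by induction on $d$, using Hoffman's exponential and logarithm and the description of quasi-shuffles by surjections. That paper also deduces the second statement from the first, by way of Kelly's theorem and a comparison of integrals. Here both statements are read off from the identity
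\begin{equation}\label{eq:intro}
P(e)=P(0)\1+\cJ\big(P(e+z)\big)\,.
\end{equation}
In it $e_1,\dots,e_d$ are the letters of weight one, $z_1,\dots,z_d$ are commuting variables playing the role of differentials, and $\cJ$ turns $z^k$ into a final letter $k$. The identity follows in a few lines, with no induction, from the definition of the product. The change of variable formula is then obtained without trees and without expanding the integrands into words.

Later work has broadened these results. Ferrucci \cite{Fer} characterises quasi-geometric rough paths through Kelly's bracket extension. Bellingeri, Ferrucci and Tapia \cite{BFT} prove an It\^o formula for solutions of branched rough differential equations, using the cofreeness of the Connes--Kreimer Hopf algebra and the Oudom--Guin construction, and specialise it to the quasi-geometric case. We do not use or reprove these more general theorems. The formulae for reduced rough paths in \cite{CP,LG} treat the Taylor terms together as a single integral, so the question of splitting it along the letters $k$ does not arise there.

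The ingredients of our proof are not new. That deleting the last letter satisfies the rule \eqref{eq:ito} is known from Hudson's work on iterated stochastic integrals, see e.g.\ \cite{Hudson}. For $d=1$ it amounts to the Hasse--Schmidt derivation on quasi-symmetric functions described by Hazewinkel \cite[\S4.9]{Haz}. Its discrete counterpart is the one-step recursion for iterated sums, whose polynomial transformations are studied in \cite{DET}. Summing Taylor expansions along a partition is the method of F\"ollmer \cite{Follmer}, and Taylor expansion also underlies the proofs in \cite{Kelly,Bel}. Our contribution is to replace the two combinatorial arguments of \cite{Bel} by \eqref{eq:intro}.

Section~\ref{sec:rough} defines the rough integrals and checks that they converge. Section~\ref{sec:quasi} proves \eqref{eq:intro}, and Section~\ref{sec:change} deduces the theorems. From the literature we take only the sewing lemma and the fact that words and forests form bialgebras, which the statements already presuppose. No result of \cite{Bel} is used.

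\section{Rough paths and rough integrals}\label{sec:rough}

Throughout, $d\geq1$, $T>0$ and $\gamma\in(0,1)$ are fixed, and $N=\lfloor1/\gamma\rfloor$, so that $(N+1)\gamma>1$. For $k\in\bN^d$ we use the usual notation $|k|$, $k!$, $y^k$ and $\partial^k$. All polynomials are real and in $d$ variables. Constants implicit in $O(\cdot)$ are uniform in the time variables.

\subsection{Algebraic preliminaries}

Let $\cH=\bigoplus_{n\geq0}\cH_n$ be a commutative graded bialgebra with coproduct $\Delta$, finite-dimensional components and $\cH_0=\bR\1$. We call the degree \emph{weight} and put $\cH^N=\bigoplus_{n\leq N}\cH_n$. We suppose given a basis $e=(e_1,\dots,e_d)$ of $\cH_1$. The grading forces $\Delta e_i=e_i\otimes\1+\1\otimes e_i$.

A polynomial $P$ can be evaluated at $d$-tuples $a,b$ in any commutative unital real algebra, and Taylor's formula
\begin{equation}\label{eq:taylor}
P(a+b)=\sum_{k\in\bN^d}\frac{1}{k!}\,\partial^kP(a)\,b^k
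\end{equation}
holds there. Since $\Delta$ is multiplicative, we have in particular
\begin{equation}\label{eq:delta}
\Delta P(e)=P(e\otimes\1+\1\otimes e)=\sum_{l\in\bN^d}\frac{1}{l!}\,\partial^lP(e)\otimes e^l\,.
\end{equation}

\begin{defn}
An \emph{integration map of order} $m\geq1$ is a linear map $\cI\colon\cH\to\cH$ which raises weights by $m$ and satisfies
\begin{equation}\label{eq:cocycle}
\Delta\cI(h)=\cI(h)\otimes\1+(\id\otimes\cI)\Delta h\,,\qquad h\in\cH\,.
\end{equation}
\end{defn}

\subsection{Weighted rough paths and integration}

\begin{defn}\label{def:rp}
A \emph{$\gamma$-weighted rough path over $\cH$} is a map $\X\colon[0,T]^2\to(\cH^N)^*$ such that, for all $s,u,t$:
\begin{itemize}
\item $\langle\X_{st},\1\rangle=1$, and $\langle\X_{st},gh\rangle=\langle\X_{st},g\rangle\langle\X_{st},h\rangle$ whenever $g,h,gh\in\cH^N$;
\item $\langle\X_{st},h\rangle=\langle\X_{su}\otimes\X_{ut},\Delta h\rangle$ for $h\in\cH^N$ (Chen's identity);
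\item $\langle\X_{st},h\rangle=O(|t-s|^{n\gamma})$ for each $h\in\cH_n$ with $n\leq N$.
\end{itemize}
It lies \emph{over} $x\colon[0,T]\to\bR^d$ if $\langle\X_{st},e_i\rangle=x^i_t-x^i_s$ for all $i$.
\end{defn}

Let $\X$ lie over $x$. Then $x$ is $\gamma$-H\"older, and multiplicativity gives
\begin{equation}\label{eq:eval}
\langle\X_{st},P(e)\rangle=P(x_t-x_s)\qquad\text{if }\deg P\leq N\,.
\end{equation}
For $f\in C^{n+1}(\bR^d,\bR)$, let $\Tay^n_sf(y)=\sum_{|l|\leq n}\partial^lf(x_s)\,y^l/l!$ be the Taylor polynomial of $f$ at $x_s$. For $|l|\leq n$ we have
\begin{equation}\label{eq:remainder}
\partial^l\Tay^n_sf=\Tay^{n-|l|}_s\partial^lf\,,\qquad
(\partial^l\Tay^n_sf)(x_t-x_s)-\partial^lf(x_t)=O\big(|t-s|^{(n+1-|l|)\gamma}\big)\,.
\end{equation}
The estimate is Taylor's theorem for $\partial^lf$ on the convex hull of $x([0,T])$, which is compact.

\begin{defn}\label{def:integral}
Let $\cI$ be an integration map of order $m\leq N$, put $n=N-m$, and let $f\in C^{n+1}(\bR^d,\bR)$. We set $F(X_u)=(\Tay^n_uf)(e)$ and define the \emph{rough integral}
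\begin{equation}\label{eq:integral}
\int_s^tF(X_r)\,d\X^{\cI}_r=\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\big\langle\X_{uv},\cI\big(F(X_u)\big)\big\rangle\,,
\end{equation}
where $\pi$ ranges over the partitions of $[s,t]$ and $|\pi|$ is the mesh. When $f=\partial^k\varphi$, we write $\partial^k\Phi$ for $F$.
\end{defn}

These are the objects of \cite[\S2.2]{Bel}. There $F(X_u)$ is called the lifting of $f$, evaluated at the controlled path $X_u=x_u\1+e$, and the summands of \eqref{eq:integral} are written out in a basis of $\cH$. Their convergence follows, as usual, from the sewing lemma \cite{Gub04}, which we use in the form of \cite[Lem.~4.2]{FH}.

\begin{lem}[Sewing lemma]\label{lem:sewing}
Let $(Z_{st})_{0\leq s\leq t\leq T}$ be real numbers and $\beta>1$. Suppose that $Z_{st}=O(|t-s|^\gamma)$ and $Z_{st}-Z_{su}-Z_{ut}=O(|t-s|^\beta)$ for $s\leq u\leq t$. Then the sums $\sum_{[u,v]\in\pi}Z_{uv}$ over the partitions of any $[s,t]$ converge as $|\pi|\to0$.
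\end{lem}

\begin{prop}\label{prop:integral}
The limit \eqref{eq:integral} exists.
\end{prop}

\begin{proof}
Put $Z_{st}=\langle\X_{st},\cI(F(X_s))\rangle$, which is $O(|t-s|^\gamma)$. Chen's identity, together with \eqref{eq:cocycle}, \eqref{eq:delta} and \eqref{eq:eval}, gives
\[
Z_{st}-Z_{su}-Z_{ut}=\sum_{|l|\leq n}\frac{1}{l!}\Big((\partial^l\Tay^n_sf)(x_u-x_s)-\partial^lf(x_u)\Big)\big\langle\X_{ut},\cI(e^l)\big\rangle\,.
\]
By \eqref{eq:remainder}, each term is $O\big(|u-s|^{(n+1-|l|)\gamma}|t-u|^{(|l|+m)\gamma}\big)$, hence $O(|t-s|^{(N+1)\gamma})$ for $s\leq u\leq t$. Lemma~\ref{lem:sewing} applies.
\end{proof}

\section{Quasi-geometric rough paths}\label{sec:quasi}

\subsection{The quasi-shuffle algebra}

Let $\bA=\{k\in\bN^d\colon1\leq|k|\leq N\}$, and let $\qsT$ be the vector space with basis the words in $\bA$, including the empty word $\1$. The weight of $k_1\cdots k_n$ is $|k_1|+\dots+|k_n|$. The words of weight one are the canonical multi-indices $e_1,\dots,e_d$.

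For $k\in\bA$, let $\cI_k$ be the linear map which appends the letter $k$, so $\cI_k(w)=wk$. For $|k|>N$ we set $\cI_k=0$. The \emph{quasi-shuffle product} $\qs$ is the bilinear product with unit $\1$ such that
\begin{equation}\label{eq:qs}
vk\qs wl=\cI_k(v\qs wl)+\cI_l(vk\qs w)+\cI_{k+l}(v\qs w)
\end{equation}
for words $v,w$ and letters $k,l$. With this product and the deconcatenation coproduct $\Delta w=\sum_{uv=w}u\otimes v$, the space $\qsT$ is a commutative graded bialgebra \cite[Thms.~2.1 and 3.1]{Hoffman}. By the definition of $\Delta$, each $\cI_k$ with $k\in\bA$ is an integration map of order $|k|$. Polynomials in elements of $\qsT$ are always evaluated with $\qs$.

\begin{defn}
A \emph{quasi-geometric bracket extension} is a $\gamma$-weighted rough path $\bX$ over $\qsT$. In the integral \eqref{eq:integral} associated with $\cI_k$ we write $d^g\bX^k$.
\end{defn}

\subsection{The translation identity}

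Adjoin commuting variables $z=(z_1,\dots,z_d)$ to $\qsT$ and discard the monomials of degree greater than $N$. This gives the commutative algebra
\[
R=\qsT[z_1,\dots,z_d]\big/\big(z^k\colon|k|>N\big)\,,
\]
which contains $\qsT$ and whose product we still denote by $\qs$. The elements $w$ and $wz^k$, for words $w$ and $k\in\bA$, form a basis of $R$. Define a linear map $\cJ\colon R\to\qsT$ by
\[
\cJ(w)=0\,,\qquad\cJ(wz^k)=wk\,.
\]

\begin{prop}\label{prop:key}
For every polynomial $P$,
\begin{equation}\label{eq:key}
P(e)-P(0)\1=\cJ\big(P(e+z)\big)=\sum_{k\in\bA}\frac{1}{k!}\,\cI_k\big(\partial^kP(e)\big)\,.
\end{equation}
\end{prop}

\begin{proof}
Let $D\colon\qsT\to R$ be the linear map with $D\1=0$ and $D(wk)=wz^k$. Then $D\cI_k(w)=wz^k$ for every $k\neq0$, both sides being zero when $|k|>N$. For $g=vk$ and $h=wl$, applying $D$ to \eqref{eq:qs} gives
\begin{align*}
D(g\qs h)&=(v\qs h)z^k+(g\qs w)z^l+(v\qs w)z^{k+l}\\
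&=Dg\qs h+g\qs Dh+Dg\qs Dh\,.
\end{align*}
The first and last expressions also agree when $g$ or $h$ is $\1$. Adding $g\qs h$ to them shows that $\id+D\colon\qsT\to R$ is a morphism of unital algebras. It sends $e_i$ to $e_i+z_i$, so
\[
(\id+D)P(e)=P(e+z)\,.
\]
Now apply $\cJ$. The map $\cJ\circ(\id+D)$ fixes every non-empty word and annihilates $\1$, whose coefficient in $P(e)$ is $P(0)$. This proves the first equality. The second is \eqref{eq:taylor}.
\end{proof}

\begin{rk}
Take $d=1$ and $N\geq3$, and write the letters as $(1),(2),\dots$. Expanding $(e+z)^2$ gives $e^2=2\,(1)(1)+(2)$. Expanding $(e+z)^3=e^3+3e^2z+3ez^2+z^3$ then gives
\[
e^3=6\,(1)(1)(1)+3\,(2)(1)+3\,(1)(2)+(3)\,.
\]
In general, iterating \eqref{eq:key} shows that the coefficient of the word $k_1\cdots k_n$ in $P(e)$ is $\partial^{k_1+\dots+k_n}P(0)/(k_1!\cdots k_n!)$. This recovers the expansion of \cite[Lem.~4.19]{Bel}, which we shall not need.
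\end{rk}

\section{Rough change of variable formula}\label{sec:change}

We apply Proposition~\ref{prop:key} first to a monomial and then to a Taylor polynomial. The two resulting theorems are independent of each other.

\subsection{Simple bracket extensions}

Let $\cA=\bigcup_{n=1}^N\{1,\dots,d\}^n$, where the letter $(i_1\cdots i_n)$ has weight $n$. Let $\cH(\cA)$ be the Butcher--Connes--Kreimer bialgebra \cite{CK} of non-planar rooted forests with vertices labelled by $\cA$, graded by the total weight of the labels. Its product is disjoint union. Write $B^+_a$ for the map which joins the trees of a forest to a new root labelled $a$, and put $\bullet_a=B^+_a(\1)$. The coproduct is the unital algebra morphism for which every $B^+_a$ satisfies \eqref{eq:cocycle}. Thus $B^+_{(i_1\cdots i_n)}$ is an integration map of order $n$. As basis in weight one we take $\bullet=(\bullet_1,\dots,\bullet_d)$.

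For $a=(i_1\cdots i_n)$ and non-empty $K\subset\{1,\dots,n\}$, let $a_K\in\cA$ be the subsequence $(i_j)_{j\in K}$. Kelly's \emph{bracket polynomial} is
\begin{equation}\label{eq:bracket}
\lla a\rra=\bullet_{i_1}\cdots\bullet_{i_n}-\sum_{\emptyset\neq K\subsetneq\{1,\dots,n\}}B^+_{a_K}\Big(\prod_{j\notin K}\bullet_{i_j}\Big)\,.
\end{equation}

\begin{defn}\label{def:simple}
A \emph{simple bracket extension} is a $\gamma$-weighted rough path $\widehat\X$ over $\cH(\cA)$ such that, for all $s,t$:
\begin{itemize}
\item[1)] $\langle\widehat\X_{st},\lla a\rra\rangle=\langle\widehat\X_{st},\bullet_a\rangle$ for every $a\in\cA$;
\item[2)] the value of $\widehat\X_{st}$ on a forest is unchanged when the entries of any of its labels are permuted.
\end{itemize}
\end{defn}

For $a=(i_1\cdots i_n)$, let $S(a)\in\bA$ count the occurrences of $1,\dots,d$ in $a$, so that $z_{i_1}\cdots z_{i_n}=z^{S(a)}$. Let $\psi\colon\cH(\cA)\to\qsT$ be the unital algebra morphism defined recursively by
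\begin{equation}\label{eq:psi}
\psi\circ B^+_a=\cI_{S(a)}\circ\psi\,.
\end{equation}
This is the map $\psi_{\mathcal S}$ of \cite{Bel}: it applies $S$ to the labels and then performs the contracting arborification, for which see \cite{BCE}.

\begin{thm}\label{thm:bracket}
If $\bX$ is a quasi-geometric bracket extension, then $\widehat\X_{st}=\bX_{st}\circ\psi$ defines a simple bracket extension.
\end{thm}

\begin{proof}
By construction $\psi$ preserves products and weights. It preserves coproducts by the standard argument of \cite{CK}. Indeed, the elements $h$ with $\Delta\psi h=(\psi\otimes\psi)\Delta h$ form a unital subalgebra. For such an $h$, \eqref{eq:cocycle} and \eqref{eq:psi} give
\[
\Delta\psi B^+_ah=\cI_{S(a)}\psi h\otimes\1+(\psi\otimes\cI_{S(a)}\psi)\Delta h=(\psi\otimes\psi)\Delta B^+_ah\,,
\]
so this subalgebra contains every forest. Hence $\widehat\X$ inherits the three properties of Definition~\ref{def:rp}. Condition 2) holds because $S(a)$ does not depend on the order of the entries of $a$.

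For condition 1), let $a=(i_1\cdots i_n)$ and take $P(y)=y_{i_1}\cdots y_{i_n}$ in \eqref{eq:key}. With all products taken for $\qs$, we get
\[
\psi(\bullet_{i_1}\cdots\bullet_{i_n})=\cJ\Big(\prod_{j=1}^n(e_{i_j}+z_{i_j})\Big)=\sum_{\emptyset\neq K\subset\{1,\dots,n\}}\cI_{S(a_K)}\Big(\prod_{j\notin K}e_{i_j}\Big)\,.
\]
The term $K=\{1,\dots,n\}$ is $\psi(\bullet_a)$, and the others are the images under $\psi$ of the summands in \eqref{eq:bracket}. Thus $\psi(\lla a\rra)=\psi(\bullet_a)$.
\end{proof}

\subsection{Quasi-geometric and branched formulae}

\begin{thm}\label{thm:change}
Let $\bX$ be a quasi-geometric bracket extension over $x\colon[0,T]\to\bR^d$, and let $\varphi\in C^{N+1}(\bR^d,\bR)$. For all $0\leq s\leq t\leq T$,
\begin{equation}\label{eq:change}
\varphi(x_t)=\varphi(x_s)+\sum_{1\leq|k|\leq N}\frac{1}{k!}\int_s^t\partial^k\Phi(X_r)\,d^g\bX^k_r\,.
\end{equation}
\end{thm}

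\begin{proof}
Take $P=\Tay^N_u\varphi$ in \eqref{eq:key}. By \eqref{eq:remainder}, $\partial^kP(e)$ is exactly the integrand $\partial^k\Phi(X_u)$. Pairing with $\bX_{uv}$ and using \eqref{eq:eval} and \eqref{eq:remainder}, we obtain
\begin{align*}
\sum_{k\in\bA}\frac{1}{k!}\big\langle\bX_{uv},\cI_k\big(\partial^k\Phi(X_u)\big)\big\rangle&=P(x_v-x_u)-P(0)\\
&=\varphi(x_v)-\varphi(x_u)+O\big(|v-u|^{(N+1)\gamma}\big)\,.
\end{align*}
Sum over the intervals $[u,v]$ of a partition $\pi$ of $[s,t]$ and let $|\pi|\to0$. By Proposition~\ref{prop:integral}, the left-hand side tends to the sum in \eqref{eq:change}. The right-hand side telescopes to $\varphi(x_t)-\varphi(x_s)$, with an error $O(|\pi|^{(N+1)\gamma-1})$ which tends to zero.
\end{proof}

Kelly's formula for the extension of Theorem~\ref{thm:bracket} is the same identity with different indices. We write $d^b\widehat\X^a$ in the integral \eqref{eq:integral} associated with $B^+_a$.

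\begin{cor}\label{cor:branched}
Under the hypotheses of Theorem~\ref{thm:change}, the simple bracket extension $\widehat\X=\bX\circ\psi$ satisfies
\[
\varphi(x_t)=\varphi(x_s)+\sum_{n=1}^N\frac{1}{n!}\sum_{i_1,\dots,i_n=1}^d\int_s^t\partial_{i_1}\cdots\partial_{i_n}\Phi(X_r)\,d^b\widehat\X^{(i_1\cdots i_n)}_r\,.
\]
\end{cor}

\begin{proof}
Since $\psi(\bullet_i)=e_i$, the rough path $\widehat\X$ lies over $x$, and $\psi(B^+_a(Q(\bullet)))=\cI_{S(a)}(Q(e))$ for every polynomial $Q$. The integral indexed by $a$ therefore has the same Riemann sums as the integral indexed by $k=S(a)$ in \eqref{eq:change}. Each $k$ with $|k|=n$ comes from $n!/k!$ letters $a$.
\end{proof}

\begin{rk}
The hypothesis in \cite{Bel} is $\varphi\in C^{N+1}_b$. Boundedness played no role above, and the smoothness of $\varphi$ entered only through \eqref{eq:remainder}. It is therefore enough that $\varphi\in C^N$ have locally $\theta$-H\"older derivatives of order $N$, for some $\theta\in(0,1]$ with $(N+\theta)\gamma>1$. The proofs are unchanged, with $n+\theta$ and $N+\theta$ in place of $n+1$ and $N+1$.
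\end{rk}

\end{document}
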